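# Lattice equations with vertex and bond variables: classification of exotic solutions and exact degree growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hietarinta and Viallet obtained lattice equations with vertex and bond variables as "exotic" rational solutions of a zero curvature condition on a $2\times2$ block. We determine which ABS equations have such solutions: only H1, H3$_{\delta=0}$, Q1$_{\delta=0}$ and the equivalent A1$_{\delta=0}$. For the others, Q4 included, no admissible parameters give one. We then identify their fully coupled model with a quotient of centroaffine recutting and compute all its degrees, proving the cubic growth they inferred from finitely many terms. This description also gives a Lax pair and an infinite family of fully coupled models with vanishing entropy.

## 1 Introduction

Hietarinta and Viallet [1, 2] found that the zero curvature condition of a quad equation, imposed on a $2\times2$ block at a fixed spectral parameter, sometimes has a second rational solution. They obtained five models in this way. Four are non-autonomous Yang–Baxter maps. The fifth couples vertices and bonds fully and appears to have cubic degree growth. The models were found case by case, and the growth was obtained by fitting generating functions.

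Further systems with bond variables were constructed in [4, 5]. For scalar quad equations, Roberts and Tran [6] derived degree growth from a conjectured recurrence, and Mase [7] gave a rigorous method for degrees in a single initial variable. Viallet [8] proved cubic growth for a family of maps. To our knowledge, neither the completeness of the construction of [1] on the Adler–Bobenko–Suris (ABS) list [3] nor the growth of the fifth model has been proved.

We prove both. Section 2 states the results. Section 3 contains the classification, and section 4 computes the degrees. Section 5 gives the Lax pair and the new models.

## 2 A road map

### 2.1 The setting

We work over $\mathbb C$. The vertex $(n,m)$ carries $w$, and the bonds leaving it to the right and upwards carry $X$ and $Y$. Subscripts $1,2$ denote shifts. A model expresses $X_2,Y_1,w_{12}$ rationally in terms of $w,w_1,w_2,X,Y$.

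### 2.2 The construction procedure

Let $Q$ be an ABS equation and fix the spectral parameter $r$. The Lax matrix $L_p(x,y)$ is the matrix of the Möbius map $u\mapsto v$ defined by $Q(x,y,u,v;p,r)=0$. Its entries are affine in $x$ and in $y$. By the symmetry of $Q$, $L_p(y,x)$ is its adjugate up to sign. Put

$$M(x,y,z)=L_q(z,b)\,L_q(y,z)\,L_p(x,y)\,L_p(a,x).$$

With $a=w_2$ and $b=w_1$, the zero curvature condition on a $2\times2$ block is the equality in $PGL_2$

$$M(X_2,w_{12},Y_1)\simeq L_p(X,w_1)\,L_p(w,X)\,L_q(Y,w)\,L_q(w_2,Y).\tag{1}$$

Imposing $Q$ on the four small squares gives the *regular* solution, which is a birational map. Any other rational solution is *exotic*.

We call the parameters *admissible* in the following cases.

- H2: $p,q,r$ are distinct.
- H3: $p^2,q^2,r^2$ are distinct and nonzero.
- Types Q and A: in the additive parametrization of section 3.1, none of $2p,2q,2r,2(p-q),2(p-r),2(q-r)$ is zero modulo the periods of $f$.

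These conditions only exclude degenerate members of the families.

**Theorem 1.** *Let $Q$ be one of* Q1$_{\delta\ne0}$, Q2, Q3, Q4, H2, H3$_{\delta\neq0}$, A1$_{\delta\ne0}$, A2, *with admissible parameters. For generic data, (1) has at most four solutions, and the regular solution is the only rational one.*

The remaining equations are H1, H3$_{\delta=0}$, Q1$_{\delta=0}$ and A1$_{\delta=0}$. Exotic solutions for the first three are given in [1], and the fourth is equivalent to the third. The list is therefore complete.

For fixed generic $a,b$, consider the rational map

$$\Phi:(\mathbb P^1)^3\dashrightarrow\mathbb P^3,\qquad (x,y,z)\mapsto[M].$$

If $\Phi$ is dominant, (1) has $\deg\Phi$ solutions. An exotic solution, composed with the inverse of the regular one, is then a birational map $\sigma\ne\mathrm{id}$ with $\Phi\circ\sigma=\Phi$. We call such a $\sigma$ a *deck transformation*. It suffices to prove that $\Phi$ is dominant of degree at most four and has no deck transformation.

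### 2.3 Testing integrability

We use algebraic entropy [9], with data on the diagonal staircase. The initial vertex values are generic degree one fractions in a variable $t$, with a common denominator. The initial bond values are chosen likewise, with another common denominator.

Let $d^v_k$ be the degree in $t$ of a vertex value on the $k$-th computed diagonal. Let $d^b_k$ be the degree of a bond value joining that diagonal to the previous one.

**Theorem 2.** *For the fully coupled model of* [1], *recalled in section 4.1, and all $k\ge1$,*

$$d^v_k=\frac{8k^3+15k^2+19k+12}{6}-(-1)^k,\qquad d^b_k=\frac{8k^3+3k^2+10k+3}{3}.$$

*In particular the entropy vanishes and the growth is exactly cubic.*

These are the sequences $10,28,71,139,\dots$ and $8,33,92,201,\dots$ listed in [1].

## 3 The ABS equations

The changes $x\mapsto-x$ and $x\mapsto1/x$ on the odd sublattice take A1 to Q1 and A2 to Q3$_{\delta=0}$, and preserve (1). A nonzero $\delta$ can be scaled to $1$. It remains to treat type Q, H2 and H3$_{\delta=1}$.

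### 3.1 Q1$_{\delta=1}$, Q2, Q3 and Q4

We use the three-leg forms of [3, Sect. 5], in which $x=f(\xi)$ and the parameters are additive. For Q2, Q3$_{\delta=1}$ and Q4, take $f=\xi^2$, $\cosh\xi$ and $\wp(\xi)$. For Q1$_{\delta=1}$ and Q3$_{\delta=0}$, let $\xi$ range over two copies of $\mathbb C$, exchanged by $\xi\mapsto-\xi$. Take $f=\pm\xi$ and $f=e^{\pm\xi}$ respectively, with the sign labelling the copy.

In every case $f$ is even and two-to-one modulo periods. For generic $\xi$, the equation $Q(f(\xi),y,u,v;p,r)=0$ reads

$$\frac{y-f(\xi+p)}{y-f(\xi-p)}=c(\xi)\,\frac{u-f(\xi+r)}{u-f(\xi-r)}\cdot\frac{v-f(\xi+p-r)}{v-f(\xi-p+r)},\qquad c(\xi)\neq0 .$$

Write $\langle\xi\rangle=(f(\xi),1)^T$. Then

$$L_p(f(\xi),y)\,\langle\xi+r\rangle=\gamma(\xi)\,\bigl(y-f(\xi+p)\bigr)\,\langle\xi+r-p\rangle,\qquad\gamma(\xi)\ne0.\tag{2}$$

Applying (2) at $\pm\xi$ gives two facts. The first describes the singular edges studied in [10, 11].

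**(a)** The matrix $L_p(f(\xi),y)$ is singular only for $y=f(\xi\pm p)$. For $y=f(\xi+p)$ its kernel is $\langle\xi+r\rangle$ and its image is $\langle\xi+p-r\rangle$.

**(b)** The matrices $L_p(f(\xi),y)$ and $L_p(y,f(\xi))$ are diagonal in bases independent of $y$. Applied to any point other than the two basis points, each gives an invertible Möbius function of $y$.

**Step 1: matrices of rank one.** On the surface $(x,y)=(f(\eta),f(\eta+p))$, (2) and (a) give

$$\ker M=\langle\eta+r-p\rangle,\qquad \operatorname{im}M=L_q(z,b)\langle\eta+p+q-r\rangle.\tag{3}$$

On the surface $(y,z)=(f(\zeta),f(\zeta+q))$ they give

$$\ker M=L_p(x,a)\langle\zeta+r-p\rangle,\qquad\operatorname{im}M=\langle\zeta+2q-r\rangle.\tag{4}$$

By (b), a generic rank one matrix has two preimages on each surface. Near each preimage, that surface is the whole locus $\det M=0$. These four points are thus isolated in their fibre, and $\Phi$ is dominant.

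**Step 2: $\deg\Phi\le4$.** For generic $G\in PGL_2$, define two maps from $\mathbb P^1\times\mathbb P^1$ to $\mathbb P^1\times\mathbb P^3$:

$$g_1(x,y)=\bigl(y,[L_p(x,y)L_p(a,x)]\bigr),\qquad g_2(z,y)=\bigl(y,[L_q(z,y)L_q(b,z)G]\bigr).$$

The points of $\Phi^{-1}(G)$ are the coincidences $g_1=g_2$ at which the matrix is invertible.

The matrix in $g_1$ has bidegree $(2,1)$. It vanishes at the two points $y=a$, $x=f(\alpha\pm p)$, where $a=f(\alpha)$. Let $F,H$ be the hyperplane classes of $\mathbb P^1,\mathbb P^3$. After resolving $g_1$ we have $HF\le2$ and $H^2\le4-2=2$ on its source. The same holds for $g_2$.

The intersection number of the two surfaces is therefore at most $2\cdot2+2\cdot2=8$. Since $\mathbb P^1\times\mathbb P^3$ is homogeneous, this bounds the number of isolated coincidences [12, §12.2].

Now take $(x,y,z)=(f(\zeta-p),f(\zeta),f(\zeta-q))$. Both matrices have rank one and image $\langle\zeta-r\rangle$. Their kernels agree when

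$$G\langle\zeta+r-2p\rangle\simeq\langle\zeta+r-2q\rangle .$$

For generic $G$ this equation has $2+2$ distinct solutions, all at generic values of $\zeta$. They are isolated coincidences: nearby singular coincidences have the same form, and $\Phi^{-1}(G)$ is finite. Hence $\deg\Phi\le8-4=4$.

**Step 3: a fibre with multiplicities $3$ and $1$.** Let $G_0$ have kernel $\langle\alpha+r\rangle$ and a generic image $v_0$. Let a generic rank one matrix tend to $G_0$, and follow its four preimages.

By (3), two of them tend to points $P_0$ and $P_1$ with $\eta=-\alpha+p-2r$ and $\eta=\alpha+p$. By (4), (a) and (b), the other two tend to points $P_2,P_3$ with $x=f(\alpha+p)$ and generic $\zeta$. At all four limit points $z$ is generic.

At $P_0$ we have $x=f(\alpha-p+2r)$, which differs from $f(\alpha\pm p)$ by admissibility. So $L_p(x,y)$ is the only singular factor of $M$, and $P_0$ is isolated in its fibre.

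The points $P_1,P_2,P_3$ lie on the surface $x=f(\alpha+p)$. There, by (2), $M$ kills $\langle\alpha+r\rangle$ and its image is spanned by

$$(y-a)\,L_q(z,b)\,L_q(y,z)\,\langle\alpha+2p-r\rangle .$$

This vector is nonzero at the three points. Indeed, $y=f(\alpha+2p)\ne a$ at $P_1$, while $y$ and the kernel of $L_q(y,z)$ are generic at $P_2,P_3$. By (b), for generic $z$ exactly one $y$ makes the image equal to $v_0$. Thus $P_1,P_2,P_3$ lie on one irreducible curve $\Gamma\subset\Phi^{-1}(G_0)$.

Let $\pi:W\to\mathbb P^3$ be the normalization of $\mathbb P^3$ in $\mathbb C(x,y,z)$. Where $M\ne0$ we have $\Phi=\pi\circ\nu$, with $\nu$ a birational morphism. Since $\pi$ is finite, $\nu$ contracts $\Gamma$ to a point. By Zariski's main theorem, a point isolated in its $\Phi$-fibre shares its $\nu$-image with no other point.

Three distinct points of a $\pi$-fibre therefore tend to $\nu(\Gamma)$, and $\nu(P_0)\neq\nu(\Gamma)$. By Step 2, $\deg\pi=4$ and $\pi^{-1}(G_0)$ consists of these two points, with multiplicities $3$ and $1$.

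A deck transformation would act on $W$ and preserve multiplicities, so it would fix $\nu(P_0)$. But $\pi$ is injective near that point, which forces the transformation to be the identity. This proves Theorem 1 for type Q.

### 3.2 H2

Replace $r$ by a variable $\lambda$, so that $M=M(\lambda)$ and $\Phi=[M(r)]$.

The matrix function $M(\lambda)$ determines $(x,y,z)$. Indeed, at $\lambda=p$ the matrix $L_p(x,y)$ has kernel $y$ and image $x$. Hence $\ker M(p)=x$, and the factors can be removed one at a time. The same is true for H3.

**Simplified form:** The equation for $L_p$ is

$$(x-v)(y-u)+(\lambda-p)(x+y+u+v)+\lambda^2-p^2=0.$$

In the coordinates $u+x+\lambda$ and $v+y+\lambda$,

$$L_p(x,y)=\begin{pmatrix}h&2(p-\lambda)h-h^2\\1&-h\end{pmatrix},\qquad h=x+y+p .$$

Let $h_1,\dots,h_4$ be the values of $h$ on the four edges, and put $s=2(\lambda-r)$, $c=a-b$, $\gamma=2(2r-p-q)$. Multiplying out gives

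$$M=\begin{pmatrix}G_{11}+As(s+\gamma-c)&G_{12}+Bs\\G_{21}+(A-D)s&G_{22}+Ds(s+\gamma+c)\end{pmatrix},$$

with $G=M(r)$, $A=h_2h_4$ and $D=h_1h_3$. Also $\det M=\Delta\,P(s)$, where

$$\Delta=AD,\qquad P(s)=(s+2r-2p)^2(s+2r-2q)^2=\sum P_is^i .$$

Since $P_0\ne0$, we have $\Delta=\det G/P_0$. Compare the coefficients of $s$ and $s^2$ in $\det M$. The first determines $B$, and eliminating $B$ gives

$$\begin{aligned}&G_{21}\bigl[G_{11}D+G_{22}A+\Delta(\gamma^2-c^2-P_2)\bigr]\\&\quad=(A-D)\bigl[G_{11}D(\gamma+c)+G_{22}A(\gamma-c)-\Delta P_1-G_{12}(A-D)\bigr].\end{aligned}\tag{5}$$

Rescale $M$ so that $G_{21}=1$. With $D=\Delta/A$, (5) is a quartic equation for $A$, and $\mathbb C(x,y,z)=\mathbb C(G)(A)$.

The coefficients of $A^2$ and $D^2$ in (5) are independent linear forms in $G$, so (5) cannot vanish identically over a surface in $\mathbb P^3$. As $\mathbb C(x,y,z)$ has transcendence degree three, $\Phi$ is dominant, and $\deg\Phi\le4$.

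**Galois group:** Specialize to

$$G=\begin{pmatrix}g&-\Delta P_0\\1&0\end{pmatrix},$$

divide the quartic by $\Delta$, and set $\Delta=0$. Its roots become $A=0$ and the three roots of

$$g=\frac{A\,(P_0A^2-P_1A+P_2+c^2-\gamma^2)}{1-(\gamma+c)A}.$$

For large $c$ the numerator and denominator are coprime, so they are coprime for generic $c$. Thus $g$ is a function of $A$ of degree three, with one double and one simple pole. Its monodromy group is transitive and contains a transposition, so it is $S_3$.

The Galois group of the generic quartic contains this $S_3$, and is therefore $S_3$ or $S_4$. In neither case does the field generated by one root have a nontrivial automorphism over $\mathbb C(G)$. So there is no deck transformation.

### 3.3 H3$_{\delta=1}$

**Simplified form:** The equation for $L_p$ is $p(xy+uv)-\lambda(xu+yv)+p^2-\lambda^2=0$. In the coordinates $u/\lambda$ and $v/\lambda$,

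$$L_p(x,y)=\begin{pmatrix}x&1-ph/\lambda^2\\p&-y\end{pmatrix},\qquad h=xy+p .$$

Put $\lambda^2=r^2(1+s)$ and $\kappa=p^2q^2/r^4$. Then $(1+s)^2M$ equals

$$\begin{pmatrix}G_{11}+(G_{11}+A-\kappa D)s+As^2&G_{12}+Bs\\(1+s)(G_{21}+Cs)&G_{22}+(G_{22}+D-\kappa A)s+Ds^2\end{pmatrix},$$

with $A=h_1h_3$, $D=h_2h_4$ and $C=aD-bA$. Its determinant is $\Delta\,P(s)$, where $\Delta=AD$ and now

$$P(s)=(s+1-p^2/r^2)^2(s+1-q^2/r^2)^2,\qquad P_0\ne0 .$$

Eliminating $B$ between the coefficients of $s$ and $s^3$ gives

$$\begin{aligned}&G_{21}\bigl[G_{22}A+G_{11}D-\kappa(A^2+D^2)+(2-P_3)\Delta\bigr]\\&\quad=C\bigl[G_{11}(G_{22}+D-\kappa A)+G_{22}(A-\kappa D)+(P_0-P_1)\Delta-G_{12}C\bigr].\end{aligned}$$

Normalize $G_{22}=1$. With $A=\Delta/D$ this is a quartic for $D$. As for H2, $\mathbb C(x,y,z)=\mathbb C(G)(D)$, the coefficients of $A^2$ and $D^2$ are independent, and $\Phi$ is dominant of degree at most four.

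**Galois group:** Specialize to

$$G=\begin{pmatrix}ag+\Delta P_0&g\\a&1\end{pmatrix}.$$

The quartic is divisible by $\Delta$. After division, its roots at $\Delta=0$ are $D=0$ and the three roots of

$$g=\frac{P_0D^3+(P_0-P_1)D^2+(\kappa b/a+P_3-1)D-1}{b-(b-a\kappa)D}.$$

The numerator and denominator are coprime for $b=0$, hence for generic $a,b$. The argument given for H2 applies, and Theorem 1 is proved. ∎

## 4 The fully coupled model

### 4.1 Simplified form

The model is the $r\to0$ limit of the exotic solution for Q1$_{\delta=0}$. Put

$$\hat X=\frac{w-X}{w_1-X},\qquad \hat Y=\frac{w-Y}{w_2-Y}.$$

These are the reciprocals of the simplified bond variables of [1, Sect. 3.4], and the model reads

$$\hat X\hat Y_1=\hat Y\hat X_2,\qquad w-w_1=\hat Y\hat Y_1(w_2-w_{12}),\qquad w-w_2=\hat X\hat X_2(w_1-w_{12}).\tag{6}$$

The first equation gives a potential $\varphi$ with $\hat X=\varphi_1/\varphi$ and $\hat Y=\varphi_2/\varphi$. Set $\psi=\varphi\,(w,1)^T$, and write $[\cdot,\cdot]$ for the determinant. The other two equations become

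$$[\psi,\psi_1]=[\psi_2,\psi_{12}],\qquad[\psi,\psi_2]=[\psi_1,\psi_{12}].\tag{7}$$

The original variables $w,X,Y$ are the directions of $\psi$, $\psi_1-\psi$, $\psi_2-\psi$.

From now on, subscripts on $\psi$ number the vertices of a lattice path whose steps go down or right. Put $c_j=[\psi_{j-1},\psi_j]$. Moving the path across a cell $C$ at a valley $\psi_j$ replaces that vertex by

$$\psi_j'=\frac{c_j\psi_{j-1}+c_{j+1}\psi_{j+1}}{u_C},\qquad u_C=[\psi_{j-1},\psi_{j+1}],\tag{8}$$

and exchanges $c_j$ with $c_{j+1}$. This is the centroaffine recutting of Arnold, Fuchs and Tabachnikov [13], an analogue of Adler's recutting [14]. It acts on $\psi_j$ as a linear reflection, so its Jacobian is $-1$.

### 4.2 Tau functions

Let $R$ be the ring of polynomials in the components of the vertices of an initial path. For a vertex $v$ above the path, let $n=n(v)$ be the number of cells needed to compute $\psi_v$. Taking the product over these cells, put

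$$\tau_v=\prod u_C,\qquad\Psi_v=\tau_v\psi_v .$$

On the path itself $\tau_v=1$. Call a polynomial vector *primitive* if its components are coprime. The next proof uses the standard coprimeness method for the Laurent property [15].

**Lemma 3.** *For $n\ge1$, $\tau_v$ is an irreducible polynomial of degree $2n$, and $\Psi_v$ is a primitive polynomial vector of degree $2n+1$.*

*Proof.* The degrees follow from homogeneity.

For $n=1$, the brackets of $\Psi_v$ with $\psi_{j\pm1}$ show that a common factor could only be $u_C$. On $u_C=0$ we have $\Psi_v=(c_j-c_{j+1}^2/c_j)\psi_{j-1}\ne0$, so there is none.

Let $n\ge2$ and use induction, over all initial paths. Choose one of the $n$ cells that sits at a valley, with bracket $u$. Recutting there identifies the rings of the two paths once $u$ is inverted. By induction, $\tau_v$ is prime and $\Psi_v$ is primitive in $R[1/u]$. It remains to show that both have order zero along $u=0$.

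*Suppose a second of the $n$ cells sits at a valley,* with bracket $\tilde u$. The same statements hold in $R[1/\tilde u]$. So $\Psi_v$ has order zero along $u=0$, and $\tau_v\in R$. If $u$ divided $\tau_v$, primality in both rings would force $\tau_v$ to be proportional to $u$ or $u\tilde u$. This is impossible, since $n\ge3$.

*Otherwise the $n$ cells form a rectangle.* Changing the path outside this rectangle if necessary, we may assume that the valley is the corner of a $2\times2$ block bounded by $\psi_0,\dots,\psi_4$. Then $u=[\psi_1,\psi_3]$. We recut at positions $2,1,3,2$ and work at a generic point of $u=0$, where $\psi_3=-(c_3/c_2)\psi_1$.

The vector $\psi_2'$ has a simple pole in the direction $\psi_1$. The next two brackets $[\psi_0,\psi_2']$ and $[\psi_2',\psi_4]$ thus have order $-1$, and

$$\psi_1'=\frac{c_3}{c_1}\psi_1,\qquad\psi_3'=-\frac{c_3}{c_4}\psi_1\qquad\text{on }u=0 .$$

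With $u''=[\psi_1',\psi_3']$, the last cell gives

$$\psi_2'=\frac{c_4\psi_1'+c_1\psi_3'}{u''},\qquad\psi_2''=\frac{c_1\psi_1'+c_4\psi_3'}{u''}.$$

The first numerator is nonzero on $u=0$, so $u''$ has order exactly one. The second numerator vanishes there, so $\psi_2''$ is regular.

The map across the block is thus regular, with Jacobian $1$. It is a local isomorphism taking $u=0$ to $u''=0$.

By induction, the $\tau$ and $\Psi$ of $v$ relative to the new path have order zero along $u''=0$. For $\tau$, note that an irreducible $\tau$ of degree two is the bracket at a valley, whereas $u''$ is the bracket at a peak. They differ from $\tau_v,\Psi_v$ by the brackets of the cells of the block that lie in the rectangle. These have orders $(1,-1)$ or $(1,-1,-1,1)$, which sum to zero. ∎

Let $v'$ be the left or lower neighbour of $v$, and let $c$ be the bracket of the edge joining them. The corresponding bond variable is the direction of

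$$\Xi=\tau_v\tau_{v'}(\psi_v-\psi_{v'})=\tau_{v'}\Psi_v-\tau_v\Psi_{v'} .$$

We have $[\Psi_{v'},\Xi]=\pm c\,\tau_v\tau_{v'}^2$. By Lemma 3, neither $\tau_v$ nor a nonconstant $\tau_{v'}$ divides $\Xi$. So the only possible common factor of the components of $\Xi$ is $c$.

### 4.3 Entropy

Let $v$ lie on the $k$-th diagonal, with left neighbour $v'$ and lower neighbour $v''$. It depends on a piece of staircase with vertex values $z_0,\dots,z_{2k}$ and bond values $Z_1,\dots,Z_{2k}$. Odd edges are vertical, and

$$\varphi_0=1,\qquad\frac{\varphi_j}{\varphi_{j-1}}=\frac{z_{j-1}-Z_j}{z_j-Z_j},\qquad\psi_j=\varphi_j(z_j,1)^T .$$

Here $n=k(k+1)/2$ and $n(v)+n(v')=k^2$. By symmetry it suffices to treat the bond $v'v$.

The direction of a rational vector $V(t)$ has degree $-\sum_t\operatorname{ord}_tV$, where $\operatorname{ord}$ is the smaller order of the two components. Away from the five kinds of points below, the $z_j$, $Z_j$ and an overall scale are coordinates on an open set of paths with all $c_j\ne0$. There the zeros of $\Psi_v$ and $\Xi$ have codimension at least two, by section 4.2, and our generic line misses them. So only the following points contribute.

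**(i) The pole of the $Z_j$** (one point). All $\psi_j$ lie on an affine line. There (8) is the parallelogram rule, with $u_C=c_j+c_{j+1}\ne0$. All orders are zero.

**(ii) The pole of the $z_j$** (one point, with local parameter $\varepsilon$). Multiplying the first components by $\varepsilon$ puts the $\psi_j$ on an affine line in the limit. Hence $\psi_v$ and every $u_C$ have order $-1$, while $\psi_v-\psi_{v'}$ has order $0$. Thus

$$\operatorname{ord}\Psi_v=-(n+1),\qquad\operatorname{ord}\Xi=-k^2 .$$

**(iii) $z_{j-1}=z_j$** (one point for each $j$). Here $\psi_{j-1}=\psi_j$. Recutting transports this trivial edge, and the rest evolves as a generic shorter path. All orders are zero, except that $\operatorname{ord}\Xi=1$ for $j=2k$, where the edge $v'v$ is trivial and its bracket has a simple zero.

**(iv) $z_{j-1}=Z_j$** (two points for each $j$). The $\psi_i$ have order $0$ for $i<j$ and order $1$ for $i\ge j$, with generic leading terms.

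**(v) $z_j=Z_j$** (two points for each $j$). After multiplying all $\psi_i$ by $\varepsilon$, this is the mirror image of (iv), with $v'$ and $v''$ exchanged. The rescaling contributes $-(2n+1)$ to $\operatorname{ord}\Psi_v$ and $-(2k^2+1)$ to $\operatorname{ord}\Xi$.

**The orders in case (iv).** First recut the cells whose two edges both precede edge $j$, or both follow it. Their brackets have order $0$ or $2$ respectively. These moves act birationally on the leading terms, which stay generic.

The remaining cells form a rectangle, which we sweep row by row. A row $\chi_0,\chi_1,\dots$ with edge brackets $e_i$ is lifted across a vertical edge $(\psi,\chi_0)$ with bracket $c$ by

$$\chi_0'=\psi,\qquad\chi_i'=\frac{c\chi_{i-1}'+e_i\chi_i}{u_i},\qquad u_i=[\chi_{i-1}',\chi_i].$$

The leading term of $\psi$ is generic with respect to the row. If the first term of the numerator dominates for every $i$, then to leading order

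$$\chi_i'\approx c\,\psi/[\psi,\chi_i].\tag{9}$$

*Let $j=2k+1-2s$, with $1\le s\le k$.* The bottom row has $s$ edges and vertex orders $(1,1,\dots)$, and every $e_i$ has order $2$. The bracket $c$ has order $1$ in the first lift and order $0$ afterwards, so (9) always applies.

The $u_i$ have order $1$ in the first lift and order $0$ afterwards. All new rows have vertex orders $(0,0,\dots)$. Adding the $s(s-1)/2$ cells after edge $j$, we get

$$\operatorname{ord}\tau_v=s^2,\qquad\operatorname{ord}\psi_v=0 .$$

*Let $j=2m$, with $1\le m\le k$, and put $s=k-m$.* There are $m$ lifts, each with $c$ of order $0$. The $e_i$ have orders $(1,2,2,\dots)$, and the bottom row has vertex orders $(0,1,1,\dots)$.

For such a row (9) applies. The $u_i$ have orders $(1,0,0,\dots)$, and the new row has orders $(0,-1,-1,\dots)$ with parallel leading terms.

In the following lift, $u_1$ has order $-1$. For $i\ge2$, parallelism gives $u_i$ the same order as $[\chi'_{i-1},\chi_{i-1}]=c$, namely $0$. The two terms in each numerator have equal order and independent leading terms. The row therefore returns to orders $(0,1,1,\dots)$. Hence

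$$\operatorname{ord}\tau_v=s(s+1)+(m\bmod2),\qquad\operatorname{ord}\psi_v=(-1)^m .$$

Summing over $j$,

$$\sum_j\operatorname{ord}\tau_v=T_k:=\frac{k(k+1)(4k-1)}6+\Bigl\lceil\frac k2\Bigr\rceil,\qquad\sum_j\operatorname{ord}\psi_v=-(k\bmod2).$$

The vertex $v'$ depends on $\psi_0,\dots,\psi_{2k-2}$, and $v''$ on $\psi_2,\dots,\psi_{2k}$. For $j=1,2$ all the data of $v''$ have order one. Therefore

$$\sum_j\operatorname{ord}\tau_{v'}=T_{k-1},\qquad\sum_j\operatorname{ord}\tau_{v''}=T_{k-1}+2k(k-1).$$

**The differences in case (iv).** There is no cancellation in $\psi_v-\psi_{v'}$:

- For odd $j$, (9) shows that the ratio of the two leading terms is generic after the first lift and is inverted by each later lift.
- For $j=2m<2k$, this ratio is generic by (9) when $m$ is odd. When $m$ is even, the leading terms are independent, because their bracket has order $2$.
- For $j=2k$, the two vectors have different orders.

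The orders of the difference are respectively $0$, $(-1)^m$ and $-(k\bmod 2)$. They sum to $-1$.

For $j=1$ and for even $j$, the vectors $\psi_v$ and $\psi_{v''}$ have different orders. For odd $j\ge3$, they have independent leading terms of order $0$. So $\psi_v-\psi_{v''}$ has order $0$ for odd $j$ and order $-1$ for even $j$, and these sum to $-k$.

**The degrees.** Collecting (i)–(v),

$$d_k^v=n+1+2\bigl[2k(2n+1)-2T_k+2(k\bmod2)\bigr],$$

$$d_k^b=k^2-1+2\bigl[2k(2k^2+1)-2T_k-2T_{k-1}-2k(k-1)+k+1\bigr].$$

These simplify to the formulas of Theorem 2. ∎

**Remark:** By Lemma 3, the growth in the variables $\psi$ is only quadratic. The extra power of $k$ arises because $\varphi_j$ is a product of $j$ bond variables.

## 5 Lax pair, three dimensional consistency and further models

The Lax pair and Bäcklund transformation asked for in [1] now follow from known properties of recutting. Attach to each edge the matrix

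$$\mathcal L_j=I+\mu\,c_j\,\psi_j\,[\psi_{j-1},\cdot\,],\qquad\det\mathcal L_j=1+\mu c_j^2 .$$

This is the cross-ratio Lax matrix. Using $\psi_1=(c_2\psi_0+c_1\psi_2)/u$ with $u=[\psi_0,\psi_2]$, we find

$$\mathcal L_2\mathcal L_1=I+\frac\mu u\Bigl(c_1c_2\bigl(\psi_0[\psi_0,\cdot]+\psi_2[\psi_2,\cdot]\bigr)+(c_1^2+c_2^2)\,\psi_2[\psi_0,\cdot]\Bigr).$$

This is symmetric in $c_1,c_2$, so zero curvature holds for every $\mu$. In the variables of (6), the local spectral parameter is $\mu\varphi^4$, and it is multiplied by $\hat X^4$ or $\hat Y^4$ along a bond.

Elementary recuttings are involutions satisfying the braid relation [13]. This is the three dimensional consistency of (7), and the shift in the third direction is a Bäcklund transformation.

Recutting commutes with $GL_2$, so we may also take its quotient by $\operatorname{diag}(t^N,t)$ for any integer $N$. Put $\psi=(\varphi^Nw,\varphi)^T$ and return to the shift notation. Then (7) becomes

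$$\begin{aligned}\hat X\hat Y_1&=\hat Y\hat X_2,\\ w\hat X-w_1\hat X^N&=\hat Y^{N+1}\bigl(w_2\hat X_2-w_{12}\hat X_2^N\bigr),\\ w\hat Y-w_2\hat Y^N&=\hat X^{N+1}\bigl(w_1\hat Y_1-w_{12}\hat Y_1^N\bigr).\end{aligned}\tag{10}$$

The case $N=1$ is (6).

**Proposition 4.** *For every integer $N$, (10) defines a rational evolution in all four directions and is three dimensionally consistent. It satisfies the coupling condition $\partial_{w_1}\hat X_2\cdot\partial_{w_2}\hat Y_1\ne0$ of* [1], *and its degrees are $O(k^3)$.*

*Proof.* Equations (7) are linear in the vector at any one corner, which gives rationality. Consistency passes to the quotient. Formula (8) gives

$$\hat X_2=\frac{w(\hat Y^2-\hat X^2)+w_1\hat X^{N+1}-w_2\hat Y^{N+1}}{\hat Y\,(w_1\hat X^N\hat Y-w_2\hat Y^N\hat X)} .$$

This depends on $w_1$, since $w$ occurs only in the numerator. The case of $\hat Y_1$ is symmetric.

Finally, the initial $\psi_j$ have numerators and a common denominator of degree $O(k)$ in the parameter of the line. By Lemma 3, $\tau_v$ and $\Psi_v$ have degree $O(k^2)$ in the $\psi_j$. ∎

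## 6 Conclusion and perspectives

On the ABS list, the construction of [1] gives exotic solutions only for H1, H3$_{\delta=0}$, Q1$_{\delta=0}$ and A1$_{\delta=0}$. In particular, no choice of admissible parameters yields an elliptic model. The fully coupled model has exactly the cubic growth proposed in [1], and it belongs to the infinite family (10) of consistent models with vanishing entropy.

Theorem 1 does not cover singular limits of $r$, or asymmetric equations such as H1$\epsilon$. We have not proved the positive entropy reported in [1] for Q1$_{\delta=0}$ with $r\ne0$. We also leave open whether different members of (10) are related by local changes of variables.
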